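\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fw}{\mathbin{\nearrow}}
\newcommand{\bw}{\mathbin{\searrow}}
\newcommand{\arxiv}[1]{\texttt{arXiv:#1}}

\title{A short proof that all generalized rose window graphs are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{generalized rose window graph} is a quartic bicirculant in which
every vertex lies on two spokes, that is, on two edges between the two
vertex-orbits. Bonvicini, Pisanski and \v Zitnik proved that every connected
graph of this kind is hamiltonian. Their proof combines the classification
of hamiltonian $I$-graphs with a long case analysis. We give a short
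constructive proof that uses no earlier result on Hamilton cycles. It starts
from the $2$-factor formed by the spokes and joins its cycles by exchanging
edges along $8$-cycles.

\medskip

\noindent
\textbf{Math Subj Class (2020)}: 05C45, 05C25, 05C70.
\end{abstract}

\section{Introduction}

Alspach's classification of the hamiltonian generalized Petersen graphs
\cite{Al} raises the same question for all \emph{bicirculants}, the regular
graphs with an automorphism that permutes the vertices in two cycles of equal
length. Bonvicini, Pisanski and \v Zitnik \cite{BPZ1} conjectured that the
only connected non-hamiltonian bicirculants are $K_2$ and Alspach's
exceptions, the graphs $G(m,2)$ with $m\equiv5\pmod 6$. They confirmed this
for the generalized rose window graphs $R(m;a,b,c)$, a quartic family that
extends the rose window graphs of Wilson \cite{Wi}. We give a short,
self-contained proof of their theorem.

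\begin{theorem}[\cite{BPZ1}]\label{th_main}
All connected generalized rose window graphs are hamiltonian.
\end{theorem}

The proof in \cite{BPZ1} deletes a perfect matching of spokes, which leaves a
disjoint union of cubic $I$-graphs. It takes Hamilton cycles or paths in these
from \cite{Al,AL,BP}, sorts the cycles into types, and joins them by a
separate construction for each type. One of the types requires an extensive
further analysis. We use neither these theorems nor this classification.

The work closest to ours is the sequel \cite[Section 3.1]{BPZ2}. There the
components of the spoke subgraph are arranged in a rectangular array and
joined through explicit lists of paths. This gives a Hamilton cycle in
$R(m;a,b,c)$ when $a$ or $b$ has a common factor with $\gcd(m,c)$. As its
authors point out, it does not reach the remaining graphs, and
Theorem~\ref{th_main} is quoted there from \cite{BPZ1}. We also start from the
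spoke subgraph. Our Lemma~\ref{lem_rectangle} and
Proposition~\ref{pro_zero} treat graphs already covered in \cite{BPZ2}, the
latter in a similar way. The difference is that we use one local rule,
Proposition~\ref{pro_squares}, which does not need a rectangular array and
therefore also works in the coprime case. (We recall a further preprint of
the same authors that reduces their conjecture to cyclic Haar graphs. We
could not consult it, and it may overlap with the coprime case.)

The tools are standard. Joining the cycles of a $2$-factor along short
alternating cycles is a familiar method, see for instance \cite{GMN}. Our
basic move consists of two path rotations in the sense of P\'osa \cite{Po}.
Exchanges along $8$-cycles of the same shape, with spokes added and not
deleted, occur in the $4$-hooked construction of \cite{BPZ1} and in
\cite{LMM}.

Section~\ref{sec_properties} contains the definitions and the basic move. In
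Section~\ref{sec_squares} we reduce the problem to covering the group $\ZZ_k$,
$k=\gcd(m,c)$, by sets $\{x,x+a,x+b,x+a+b\}$ in a suitable order, and we give
such coverings. Up to symmetry, three degenerate cases remain. In
Section~\ref{sec_main} we settle them directly and deduce
Theorem~\ref{th_main}.

\section{Spoke cycles and their properties}\label{sec_properties}

Let $m\ge3$ and let $a,b,c\in\ZZ_m$ satisfy $2a\ne0$, $2b\ne0$ and $c\ne0$.
The \emph{generalized rose window graph} $G=R(m;a,b,c)$ has \emph{outer
vertices} $u_x$ and \emph{inner vertices} $v_x$, where $x\in\ZZ_m$. Its edges
are the \emph{rim edges} $u_xu_{x+a}$ and $v_xv_{x+b}$, the \emph{spokes of
type $0$} $u_xv_x$, and the \emph{spokes of type $c$} $u_xv_{x+c}$.

Adding $y$ to all subscripts is an automorphism of $G$, and we write $p+y$ for
the image of a vertex or an edge $p$. Changing the sign of $a$ or $b$ does not
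change $G$, and the map $u_x\leftrightarrow v_{-x}$ is an isomorphism onto
$R(m;b,a,c)$ that takes spokes to spokes. So, \emph{by symmetry}, we may
change the signs of $a$ and $b$ and interchange them.

Put $k=\gcd(m,c)$ and $n=m/k\ge2$. The spokes form a $2$-factor, which
consists of $k$ cycles
\[
C_x=(v_x,\,u_x,\,v_{x+c},\,u_{x+c},\,v_{x+2c},\,u_{x+2c},\,\dots)
\]
of length $2n$. We call them \emph{cells} and orient them as written. From now
on, $\equiv$ denotes congruence modulo $k$. Since $C_x=C_y$ exactly when
$x\equiv y$, we identify the cells with the elements of $\ZZ_k$. Rim edges
lead from the cell $x$ to the cells $x\pm a$ and $x\pm b$. Hence $a$ and $b$
together generate $\ZZ_k$ if $G$ is connected.

Let $F$ be a $2$-factor of $G$. Let $e=uv$ and $e'=u'v'$ be spokes in $F$
whose inner ends satisfy $v'=v+b$. We call the pair $(e,e')$ \emph{good} if
$e$ and $e'$ lie on different cycles of $F$, or on one cycle that can be
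oriented to pass from $u$ to $v$ and from $u'$ to $v'$.

\begin{lemma}\label{lem_switch}
Suppose that $(e,e')$ and $(e+a,e'+a)$ are good pairs, and that no cycle of
$F$ contains a spoke from each pair. Then the cycles of $F$ through these four
spokes can be merged into one cycle by replacing the four spokes with four rim
edges.
\end{lemma}

\begin{proof}
Delete $e$ and $e'$. If they were on different cycles, we get paths from $v$
to $u$ and from $v'$ to $u'$. If they were on the same cycle, we get paths
from $v$ to $u'$ and from $v'$ to $u$. In both cases, adding $vv'$ gives a
single path with ends $u$ and $u'$. In the same way, the second pair gives a
path with ends $u+a$ and $u'+a$, disjoint from the first. Two outer rim edges
close these paths into a cycle; see Figure~\ref{fig_switch}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate[label=below:{$u$}] (A) at (0.7,0);
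\coordinate[label=left:{$v$}] (B) at (0,0.7);
\coordinate[label=left:{$v'$}] (C) at (0,1.9);
\coordinate[label=above:{$u'$}] (D) at (0.7,2.6);
\coordinate[label=above:{$u'+a$}] (E) at (2.9,2.6);
\coordinate[label=right:{$v'+a$}] (F) at (3.6,1.9);
\coordinate[label=right:{$v+a$}] (G) at (3.6,0.7);
\coordinate[label=below:{$u+a$}] (H) at (2.9,0);
\draw[dashed] (A)--(B) (C)--(D) (E)--(F) (G)--(H);
\draw[very thick] (B)--(C) (D)--(E) (F)--(G) (H)--(A);
\foreach \p in {A,B,C,D,E,F,G,H} \fill (\p) circle (2.5pt);
\end{tikzpicture}
\caption{In Lemma~\ref{lem_switch}, the dashed spokes are replaced by the bold
rim edges.}
\label{fig_switch}
\end{figure}

\section{Hamilton cycles from squares}\label{sec_squares}

A \emph{square} is a cyclic sequence $(x,\,x+a,\,x+a+b,\,x+b)$ of four
distinct cells. Two consecutive cells form a \emph{side}. A sequence of
squares is \emph{admissible} if
\begin{enumerate}[(i)]
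\item each square has a \emph{new side}, whose two cells lie in no earlier
square, and a \emph{third cell}, outside that side, which lies in at most one
earlier square;
\item the intersection graph of the squares is connected.
\end{enumerate}

\begin{proposition}\label{pro_squares}{\bf The square construction.}
If an admissible sequence of squares covers all cells, then $G$ is
hamiltonian.
\end{proposition}

\begin{proof}
Start with the $2$-factor $F$ formed by the cells, and go through the squares
in order. For each square we will delete one spoke from each of its four cells
and add four rim edges, so that the cycles of $F$ meeting these cells merge
into one. Thus the vertices of a cell always stay on one cycle, and the number
of spokes a cell has lost is the number of earlier squares containing it. By
(ii), the final $2$-factor is a Hamilton cycle.

Consider the next square. By symmetry we may write it as
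$(x,x+a,x+a+b,x+b)$, with new side $\{x+a,x+a+b\}$ and third cell $x$. The
cell $C_x$ has $n\ge2$ inner vertices and has lost at most one spoke. So it
has an inner vertex $v$ with both spokes in $F$. Put $v'=v+b$. The edge $vv'$
is not in $F$, and $v'$ lies on only one other rim edge. Hence $F$ contains a
spoke $e'=u'v'$. Orient the cycles of $F$ so that $e'$ enters $v'$, and let $e$
be the spoke of $F$ that enters $v$. Then $(e,e')$ is good. The spokes $e+a$
and $e'+a$ lie in the two cells of the new side, which are still cycles of
$F$. So they form a good pair too, and Lemma~\ref{lem_switch} gives the
required step.
\end{proof}

The rest of this section concerns only the group $\ZZ_k$. We give admissible
sequences for two arrangements of the cells, illustrated in
Figure~\ref{fig_cover}.

\begin{figure}[htb]
\[
\begin{array}{ccccc}
2&2&4&4&5\\
1&1&3&4&5\\
1&1&3&6&6
\end{array}
\hspace{3cm}
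\begin{array}{ccccc}
2&2&5&5&\\
1&1&3&4&6\\
1&1&3&4&6
\end{array}
\]
\caption{The sequences of Lemma~\ref{lem_rectangle} for the $5\times3$
rectangle (left) and of Lemma~\ref{lem_helix} for $k=14$, $r=5$ (right). A
step to the right adds $a$ and a step up adds $b$. Each cell shows the
position of the first square that contains it.}
\label{fig_cover}
\end{figure}

\begin{lemma}\label{lem_rectangle}
Let $w,h\ge2$ and $(w,h)\ne(3,3)$. If the cells $ia+jb$ with $0\le i<w$ and
$0\le j<h$ are distinct, then some admissible sequence covers exactly these
cells.
\end{lemma}

\begin{proof}
Write $(i,j)$ for the cell $ia+jb$, and $[i,j]$ for the square with lower left
cell $(i,j)$. We use only squares $[i,j]$ inside the rectangle. For $h=2$ take
$[0,0],[1,0],\dots,[w-2,0]$. For $(w,h)=(5,3)$ take
\[
[0,0],\ [0,1],\ [1,0],\ [2,1],\ [3,1],\ [3,0].
\]
Here the third cells of the last five squares are $(0,1)$, $(1,0)$, $(2,2)$,
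$(3,1)$ and $(4,1)$.

A sequence for $(w,h)$ extends to one for $(w,h+2)$ by appending
\[
[0,h-1],\ [0,h],\ [1,h],\ \dots,\ [w-2,h].
\]
Indeed, each of these squares has a new side and meets an earlier square. As
the third cell of the first one we take the corner $(0,h-1)$, which lies in
only one square of the old rectangle. For each of the others we take a cell
that first appeared in the preceding square.

By symmetry we may also transpose a rectangle or add two columns. These
operations lead from the two starting cases to every rectangle in the
statement.
\end{proof}

\begin{lemma}\label{lem_helix}
Suppose that $a$ generates $\ZZ_k$ and $b\equiv ra$, where $2\le r\le k/2$,
and $r\ge3$ if $k$ is odd. Then some admissible sequence covers all cells.
\end{lemma}

\begin{proof}
Write $i$ for the cell $ia$, $0\le i<k$, and put $S_i=(i,i+1,i+r+1,i+r)$. Let
$\ell=r$ if $k$ is even and $\ell=r-1$ if $k$ is odd. Then $\ell\ge2$ and
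$k-r-\ell$ is even. We use the two lists
\[
\mathcal L:\ S_0,\,S_1,\,\dots,\,S_{\ell-2},
\qquad\qquad
\mathcal M:\ S_\ell,\,S_{\ell+2},\,\dots,\,S_{k-r-2},
\]
where $\mathcal M$ is empty if $k=2r$.

The list $\mathcal L$ covers $0,\dots,\ell-1$ and $r,\dots,r+\ell-1$. The
\emph{upper sides} $\{j+r,j+r+1\}$ of the squares $S_j$ in $\mathcal M$
partition $\{r+\ell,\dots,k-1\}$. This leaves only the cell $r-1$ when $k$ is
odd, and that cell lies in $S_\ell$. Consecutive squares of $\mathcal L$
intersect. A square $S_j$ in $\mathcal M$ contains the cell $j+1$, and
$r\le j+1<j+r$, so this cell lies in a square of $\mathcal L$ or in a previous
square of $\mathcal M$. Thus all cells are covered and (ii) holds.

Merge the two lists, keeping the order of each, so that $S_j\in\mathcal M$
comes before $S_i\in\mathcal L$ exactly when $j<i+r$. We check (i).

Let $S_i\in\mathcal L$, so $i+1<\ell\le r$. The earlier squares of
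$\mathcal L$ use only cells in $\{0,\dots,i\}\cup\{r,\dots,i+r\}$. The earlier
squares of $\mathcal M$ use only cells in
$\{\ell,\dots,i+r\}\cup\{r+\ell,\dots,k-1\}$. Hence the side $\{i+1,i+r+1\}$
is new, and the only earlier square that can contain the cell $i$ is
$S_{i-1}$.

Let $S_j\in\mathcal M$. All cells of earlier squares are smaller than $j+r$,
so its upper side is new. As the third cell we take $j+1$. If $j+1\ge r+\ell$,
it lies in no square of $\mathcal L$ and in just one earlier square of
$\mathcal M$. Otherwise it lies in no earlier square of $\mathcal M$. The only
squares of $\mathcal L$ that can then contain it are $S_{j-r}$ and
$S_{j-r+1}$, and the latter would come after $S_j$.
\end{proof}

\section{Hamilton cycles in generalized rose window graphs}\label{sec_main}

We now treat the three cases that the squares do not reach. In each of them
$a$ generates $\ZZ_k$, so the cells are $0,a,2a,\dots,(k-1)a$.

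\begin{proposition}\label{pro_zero}
If $a$ generates $\ZZ_k$ and $b\equiv0$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
Changing the sign of $b$ if necessary, write $b=gc$ with $1\le g\le n/2$.
Since $2b\ne0$, we have $n\ge2g+1$. By induction on $i<k$, we find a cycle $D$
on the vertices of the cells $0,a,\dots,ia$ that contains a subpath of
$C_{ia}$ with $2g+1$ edges. For $i=0$ take $D=C_0$.

Let $i<k-1$. The first and last edges of the subpath are spokes $e$ and $e+b$,
and they form a good pair on $D$. Likewise, $e+a$ and $e+a+b$ form a good pair
on the cell $C_{(i+1)a}$. By Lemma~\ref{lem_switch}, applied to the $2$-factor
consisting of $D$ and the remaining cells, we can merge $D$ with this cell.
The new cycle contains two subpaths of $C_{(i+1)a}$, one with $2g-1$ edges and
one with $2n-2g-1\ge2g+1$ edges.
\end{proof}

For vertices $p$ and $q$ of the same cell, let $p\fw q$ be the path from $p$
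to $q$ that follows the orientation of the cell, and let $p\bw q$ be the one
that goes against it. Both are single vertices if $p=q$. Recall that the
successor of $v_x$ is $u_x$, and the successor of $u_x$ is $v_{x+c}$. To
\emph{insert} a path from $p$ to $q$ into an edge $p'q'$ of a cycle is to
replace that edge by $p'p$, the path, and $qq'$.

\begin{proposition}\label{pro_one}
If $k\ge2$, $a$ generates $\ZZ_k$ and $b\equiv a$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
We may assume that $a+b\ne0$, since otherwise we can replace $b$ by $-b=a$.
For $k\ge3$ and $x\in\ZZ_m$, consider the path
\[
P_x=(u_{x+a}\fw u_{x+b-c},\ \ u_{x+a+b-c}\bw v_{x+a+b},\ \ v_{x+a}\bw v_{x+b}).
\]
Its first and last pieces partition the cell $x+a$. Its middle piece is the
cell $x+2a$ with one spoke of type $c$ deleted. Its ends are adjacent to $u_x$
and $v_x$.

Start with the cycle $C_0$, and insert $P_x$ into the spoke $u_xv_x$ for
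$x=c,\ c+2a,\ c+4a,\dots$, as long as at least two cells are uncovered. If $k$
is odd, the result is a Hamilton cycle.

If $k$ is even, only the cell $-a$ remains. The cycle contains $u_0v_0$ and
all spokes of type $0$ in the cell $-2a$. Among the latter is
$u_{-a-b}v_{-a-b}$, which differs from $u_0v_0$. Insert $u_{-b}\fw v_{-a}$
into it. If $a=b$, this path covers the whole cell $-a$. Otherwise the rest of
the cell is $u_{-a}\fw v_{-b}$, and we insert this path into $u_0v_0$.
\end{proof}

\begin{proposition}\label{pro_five}
If $k=5$, $a$ generates $\ZZ_5$ and $b\equiv2a$, then $G$ is hamiltonian.
\end{proposition}

\begin{proof}
Consider the eight paths
\begin{gather*}
v_0\bw u_0,\qquad u_a,\qquad u_{2a}\bw u_b,\qquad u_{a+b}\fw v_{a+b+c},\\
v_{a+c}\fw v_a,\quad\ v_{a+b}\bw u_{a+b+c},\quad\
u_{2a+b+c}\fw v_{2a+b+c},\quad\ v_{2a+c}\fw v_b.
\end{gather*}
The first covers the cell $0$ and the seventh covers the cell $4a$. The second
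and fifth partition the cell $a$, the third and eighth partition the cell
$2a$, and the fourth and sixth partition the cell $3a$. In the cyclic order
shown, a rim edge joins the end of each path to the start of the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $G=R(m;a,b,c)$ be connected, so that $a$ and $b$ together generate
$\ZZ_k$.

Suppose first that neither of them generates $\ZZ_k$ alone. Let $w$ be the
order of $a$ in $\ZZ_k$ and let $h=k/w$. Then $w,h\ge2$, and every cell has
exactly one expression $ia+jb$ with $0\le i<w$ and $0\le j<h$. Also $k\ne9$,
because the non-generators of $\ZZ_9$ form a proper subgroup. So $G$ is
hamiltonian by Lemma~\ref{lem_rectangle} and Proposition~\ref{pro_squares}.

Otherwise we may assume by symmetry that $a$ generates $\ZZ_k$ and
$b\equiv ra$ with $0\le r\le k/2$. Propositions~\ref{pro_zero} and
\ref{pro_one} settle $r=0$ and $r=1$. Lemma~\ref{lem_helix} and
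Proposition~\ref{pro_squares} settle $r\ge2$, except when $r=2$ and $k$ is
odd. In that case, if $k=5$, we use Proposition~\ref{pro_five}. If $k\ge7$,
then $b$ also generates $\ZZ_k$ and $-a\equiv\frac{k-1}{2}\,b$. So
Lemma~\ref{lem_helix} applies with $b$, $-a$ and $(k-1)/2\ge3$ in place of
$a$, $b$ and $r$, and Proposition~\ref{pro_squares} completes the proof.
\end{proof}

\section{Concluding remarks}

The second family of spokes is what makes the argument short. In
Proposition~\ref{pro_squares} the vertex $v$ has two spokes available, so one
of them always points in the required direction. We therefore never need to
know the order in which the current cycle visits its vertices. Keeping track
of that order is the source of the case analysis in \cite{BPZ1}.

The proof also gives a little more than Theorem~\ref{th_main}. Each step adds
at most four rim edges and reduces the number of cycles, and the cycle in
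Proposition~\ref{pro_five} has eight rim edges. So every connected graph
$R(m;a,b,c)$ has a Hamilton cycle with at most $4(\gcd(m,c)-1)$ rim edges.

\end{document}
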